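\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FT}{\mathfrak{F}}
\newcommand{\IC}{{\rm IC}}
\newcommand{\MS}{{\rm SS}}
\newcommand{\Eu}{{\rm Eu}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Sing}[1]{{\rm Sing}(#1)}

\begin{document}

\title[Complex analytic sets bi-Lipschitz homeomorphic to cones]
{Complex analytic sets bi-Lipschitz homeomorphic to cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an irreducible closed analytic subset of $\C^N$ which is bi-Lipschitz homeomorphic to a cone, and whose singular set has dimension at most one, is a complex algebraic cone. There is no restriction on the dimension or on the codimension. We deduce an equimultiplicity theorem for bi-Lipschitz trivial families.
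\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

Let $Y\subset\C^N$ be a closed complex analytic set, with the distance induced by the Euclidean norm. We say that $Y$ is a \emph{complex cone with vertex} $v$ if
$$v+\lambda(y-v)\in Y\quad\mbox{for all } y\in Y \mbox{ and } \lambda\in\C.$$
By Chow's Theorem, such a set is algebraic. A \emph{real cone} is any non-empty closed subset of $\R^{\ell}$ that is invariant under multiplication by positive numbers. This paper is about the following problem of Bernstein type.

\begin{enumerate}[leftmargin=0pt]
\item[]{\bf Question 1} Suppose that $Y$ is irreducible and bi-Lipschitz homeomorphic to a real cone. Is $Y$ a complex cone?
\end{enumerate}

In 2020 (see \cite{FS20}), A. Fernandes and J. E. Sampaio showed that an algebraic set which is bi-Lipschitz homeomorphic to $\C^n$, even only near infinity, is an affine subspace. For $\dim Y\le 2$, a positive answer follows from the work of J. Fern\'andez de Bobadilla, A. Fernandes and J. E. Sampaio \cite{BFS}. In these dimensions multiplicity and degree are bi-Lipschitz invariants, so $Y$ has a point whose multiplicity equals $\deg Y$. This argument is not available from dimension $3$ on, where L. Birbrair, A. Fernandes, J. E. Sampaio and M. Verbitsky \cite{BFSV} found bi-Lipschitz homeomorphic cones with isolated singularities and different degrees. To our knowledge, Question 1 was open in every dimension $n\geq 3$, even for isolated singularities.

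The examples of \cite{BFSV} also leave the next problem open, which is related to Question 1 by rescaling.

\begin{enumerate}[leftmargin=0pt]
\item[]{\bf Question 2} Is the multiplicity constant in a bi-Lipschitz trivial family of complex analytic germs of arbitrary dimension and codimension?
\end{enumerate}

The answer is positive when the Lipschitz constants are close to $1$, by G. Comte \cite{Comte}, and for curves and surfaces, by \cite{BFS}. For hypersurfaces with isolated singularities, J. Fern\'andez de Bobadilla and T. Pe\l ka \cite{BP} proved that constancy of the Milnor number already gives equimultiplicity.

In Section \ref{section:prelim}, we collect some facts on limits of sets and on perverse sheaves. Then we prove that, for a set as in Question 1, the intersection complex with coefficients in $\F_2$ has no vanishing cycles at infinity. In Section \ref{section:main}, we apply the Fourier--Sato transform and obtain Theorem \ref{main}, which needs no hypothesis on the singularities: either $Y$ is a complex cone, or its dual variety lies in the dual variety of a subvariety of $\Sing Y$. Subsection \ref{subsection:appl} contains two consequences. Theorem \ref{rigidity} answers Question 1 positively whenever $\dim\Sing Y\le 1$, in all dimensions and codimensions. Theorem \ref{families} answers Question 2 positively for a class of germs containing all those whose tangent cones have components with isolated singularities, and in particular the examples of \cite{BFSV}. We do not settle Question 1 for larger singular sets, nor Question 2 outside this class.

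\section{Limits of sets and vanishing cycles at infinity}\label{section:prelim}

Throughout, $B(x,r)$ is the open Euclidean ball, $B_r=B(0,r)$, and $\vol$ is the $2n$-dimensional measure on a set of complex dimension $n\geq 1$.

\subsection{Limits of bi-Lipschitz homeomorphisms}
Let $U\subset\C^N$ be open. We say that sets $A_k$ {\bf converge} to $A$ in $U$ if each point of $A$ is the limit of a sequence $x_k\in A_k$, and each accumulation point in $U$ of a sequence $x_k\in A_k$ belongs to $A$. For instance, if $(X,0)$ is an analytic germ and $r_k\to 0^+$, then $X/r_k$ converges in $\C^N$ to the tangent cone $C(X)$.

The next construction is the one used for tangent cones in \cite{Sampaio}.

\begin{lemma}\label{limit}
Let $A_k,A_k'\subset\C^N$ and let $\varphi_k\colon(A_k,0)\to(A_k',0)$ be $L$-bi-Lipschitz homeomorphisms. After passing to a subsequence, there are $L$-Lipschitz maps $\Phi,\Psi\colon\C^N\to\C^N$ such that $\varphi_k-\Phi\to 0$ and $\varphi_k^{-1}-\Psi\to 0$ uniformly on bounded sets. If $x_k\in A_k$ and $x_k\to x$, then $\Psi(\Phi(x))=x$, and symmetrically. In particular, if $A_k\to A$ and $A'_k\to A'$ in $\C^N$, then $\Phi\colon (A,0)\to(A',0)$ is an $L$-bi-Lipschitz homeomorphism.
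\end{lemma}

\begin{proof}
By Kirszbraun's Theorem, $\varphi_k$ and $\varphi_k^{-1}$ extend to $L$-Lipschitz maps of $\C^N$. Apply the Arzel\`a--Ascoli Theorem and take limits in $\varphi_k^{-1}(\varphi_k(x_k))=x_k$ and in the symmetric identity.
\end{proof}

\begin{theorem}[Sampaio \cite{Sampaio}, Theorem 4.2; see also \cite{BFLS}]\label{regularity}
A complex analytic germ which is bi-Lipschitz homeomorphic to a germ of Euclidean space is smooth.
\end{theorem}

Hence a bi-Lipschitz homeomorphism between complex analytic sets preserves the singular sets. It also sends irreducible components onto irreducible components, since these are the closures of the connected components of the smooth part.

We use three classical facts on analytic sets of pure dimension $n$ (see \cite{Chirka}, \S\S 15--17). Let $\omega_n$ be the volume of the unit ball of $\C^n$.

\begin{enumerate}
\item[(V1)] (Lelong, Thie, Draper) If $0\in X$, the function $r\mapsto\vol(X\cap B_r)/\omega_nr^{2n}$ is continuous and non-decreasing, and it tends to the multiplicity $m(X,0)$ as $r\to 0$. It is constant if $X$ is a complex cone with vertex $0$.
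\item[(V2)] (Stoll) A closed analytic set $Y\subset\C^N$ with $\vol(Y\cap B_r)=O(r^{2n})$ as $r\to\infty$ is algebraic.
\item[(V3)] (Bishop, Harvey--Shiffman) A sequence of closed analytic subsets $X_k\subset U$ with locally uniformly bounded volumes has a subsequence converging to an analytic set $Y$ of pure dimension $n$, possibly empty. The subsequence can be chosen so that the currents $[X_k]$ converge to $\sum\kappa_j[Y_j]$, where the $Y_j$ are the irreducible components of $Y$ and the $\kappa_j$ are positive integers. Then $\vol(X_k\cap B)\to\sum\kappa_j\vol(Y_j\cap B)$ for every ball $B\Subset U$.
\end{enumerate}

\begin{definition}
A closed analytic set $Y\subset\C^N$ is {\bf Lipschitz conical} with center $p\in Y$ if there are a real cone $C$ and a bi-Lipschitz homeomorphism $\varphi\colon C\to Y$ with $\varphi(0)=p$.
\end{definition}

We will assume that $p=0$. For $\lambda>0$, put $h_\lambda(y)=\varphi(\lambda\varphi^{-1}(y))$. This is a homeomorphism of $Y$ which fixes $0$ and depends continuously on $\lambda$. There is $L\geq 1$ such that
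\begin{equation}\label{dilations}
L^{-1}\lambda\|y-y'\|\le\|h_\lambda(y)-h_\lambda(y')\|\le L\lambda\|y-y'\|
\end{equation}
for all $\lambda>0$ and $y,y'\in Y$.

\begin{lemma}\label{components}
If $Y$ is Lipschitz conical with center $0$, then each irreducible component of $Y$ or of $\Sing Y$ contains $0$, is Lipschitz conical with center $0$, and is algebraic.
\end{lemma}

\begin{proof}
Let $A$ be $Y$ or $\Sing Y$. By Theorem \ref{regularity}, $h_\lambda$ preserves $A$ and the smooth part of $A$. As $\lambda\mapsto h_\lambda(y)$ is a path through $y$, it preserves each connected component of this smooth part, and so each irreducible component $S$ of $A$. Thus $\varphi^{-1}(S)$ is a real cone. If $n=\dim S\geq 1$, then Eq. \ref{dilations} gives $S\cap B_r\subset h_{Lr}(S\cap B_1)$. Therefore $\vol(S\cap B_r)\le (L^2r)^{2n}\vol(S\cap B_1)$, and (V2) applies.
\end{proof}

\subsection{Perverse sheaves and dual cones}
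\emph{All sheaves have coefficients in the field $\F_2$.} The reason for this choice is that $\F_2^*=\{1\}$, so every local system of rank one is trivial.

For an irreducible analytic set $A$ of dimension $n$, let $\IC_A$ be its intersection complex, equal to $\F_2[n]$ on the smooth part. It is a simple perverse sheaf whose only automorphism is the identity, and $\mathcal{H}^{-n}(\IC_A)_a\neq 0$ for every $a\in A$. Every simple perverse sheaf has irreducible support, and $\IC_A$ is the only one with support $A$ and generic rank one (see \cite{BBD}). A homeomorphism $A\to A'$ carries $\IC_A$ to $\IC_{A'}$ (see \cite{GM}).

For a constructible complex $F$ on $\C^M$, we write $\chi(F)$ for the Euler characteristic of its stalks and $H^j_0(F)$ for its cohomology with support at the origin. Its micro-support $\MS(F)\subset\C^M\times(\C^M)^*$ is a union of conormal varieties $T^*_W$ of irreducible analytic sets $W$, and it projects onto the support of $F$. If $F=\IC_A$, then $W=A$ occurs, and all the other $W$ lie in $\Sing A$. We refer to \cite{KS} and \cite{Dimca} for these notions.

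Let $W$ be an irreducible complex cone with vertex $0$ in $V=\C^M$. Its {\bf dual cone} $W^\vee\subset V^*$ is the second projection of $T_W^*$. By biduality, $T^*_W$ and $T^*_{W^\vee}$ are the same subset of $V\times V^*$.

\begin{remark}\label{cylinder}
{\rm If all the linear forms in $W^\vee$ vanish on a vector $u$, then $u$ is tangent to $W$ at every smooth point. Hence $W+\C u=W$.}
\end{remark}

A perverse sheaf on $V$ is {\bf conic} if its cohomology sheaves are locally constant on the orbits of $\C^*$. Composition factors of a conic perverse sheaf are conic. Let $\FT(F)=F^\wedge[M]$ be the shifted Fourier--Sato transform.

\begin{theorem}[Brylinski \cite{Brylinski}, Kashiwara--Schapira \cite{KS}]\label{fourier}
The functor $\FT$ is an equivalence between the categories of conic perverse sheaves on $V$ and on $V^*$. For every conic perverse sheaf $F$ on $V$:
\begin{enumerate}
\item[(a)] $\MS(\FT F)=\MS(F)$ as subsets of $V\times V^*$;
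\item[(b)] $\mathcal{H}^j(\FT F)_0\cong H_0^{j+M}(F)$;
\item[(c)] if $\chi(F)=\sum_W m_W(-1)^{\dim W}\Eu_W$, where $\Eu$ is the local Euler obstruction, then $\chi(\FT F)=\sum_W m_W(-1)^{\dim W^\vee}\Eu_{W^\vee}$.
\end{enumerate}
\end{theorem}

For the equivalence, (a) and (b), see \cite{KS}, \S 3.7, Theorem 5.5.5 and Proposition 10.3.18. Item (c) says that $\FT$ preserves characteristic cycles, and is proved for complex coefficients in \cite{Brylinski}, Corollaire 7.25. This implies it over any field. Indeed, the stalks of $F^\wedge$ are the compactly supported cohomology of $F$ on closed half-spaces, so $\chi(\FT F)$ is obtained from $\chi(F)$ by a linear operator independent of the field. Moreover, $\chi(F)$ is an integer combination of the functions $\chi$ of conic perverse sheaves with complex coefficients.

The next lemma is a local statement in the spirit of Landman's relation between dual defect and Betti numbers (see \cite{Kleiman}).

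\begin{lemma}\label{costalk}
Let $G$ be a perverse sheaf on $\C^N$. If $H^{N-s}_0(G)\neq 0$, then the cone $\{\xi;\ (0,\xi)\in\MS(G)\}$ has dimension at least $s$.
\end{lemma}

\begin{proof}
Let $\mu_0G$ be the microlocalization of $G$ at the origin. The complex $\mu_0G[N]$ is perverse, it is supported in that cone, and $\mathcal{H}^{-s}(\mu_0G[N])_0\cong H_0^{N-s}(G)$ (see \cite{KS}, Proposition 10.3.19, Corollary 5.4.10 and Theorem 4.3.2). A perverse sheaf whose support has dimension less than $s$ has no cohomology in degree $-s$.
\end{proof}

For a holomorphic function $f$, we denote by $\psi_f$ and $\phi_f$ the nearby and vanishing cycle functors, shifted by $[-1]$ so that they preserve perversity.

\begin{theorem}[Massey \cite{Massey1,Massey2}]\label{support}
Let $F$ be a bounded complex of vector spaces on $\C^M$ which is constructible for a complex analytic stratification, and let $f\colon\C^M\to\C$ be holomorphic. The support of $\phi_fF$ is $\{x\in f^{-1}(0);\ (x,d_xf)\in\MS(F)\}$.
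\end{theorem}

\subsection{Vanishing cycles at infinity}
From now on, $V=\C^N\times\C$, with coordinates $(x,t)$. Given an irreducible algebraic set $Y\subset\C^N$, let
$$\widehat Y=\overline{\{(ty,t);\ y\in Y,\ t\in\C^*\}}\subset V$$
be the cone over its projective closure. The fiber of $t\colon\widehat Y\to\C$ over $c\neq 0$ is $cY$. The fiber over $0$ is the {\bf tangent cone at infinity} $Y_\infty$. Since $t$ is an open map on $\widehat Y$, we have $c_kY\to Y_\infty$ whenever $c_k\to 0^+$.

The following result is a cohomological version, at infinity, of the bi-Lipschitz invariance of the number of sheets over a tangent cone (\cite{FS16}, Proposition 1.6). A comparison of nested balls like the one below is also used in \cite{FMS}.

\begin{proposition}\label{infinity}
Let $Y\subset\C^N$ be irreducible and Lipschitz conical with center $0$, and let $F=\IC_{\widehat Y}$. Then $\phi_tF=0$ and $H^{j+1}_0(F)\cong H^j_0(\IC_Y)$ for all $j$.
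\end{proposition}

\begin{proof}
Take $c_k\to 0^+$. By Eq. \ref{dilations}, the maps $\varphi_k=c_kh_{1/c_k}\colon Y\to c_kY$ are $L$-bi-Lipschitz. By Lemma \ref{limit}, we may assume that they converge to a bi-Lipschitz homeomorphism $\Phi\colon(Y,0)\to(Y_\infty,0)$. In particular, $Y_\infty$ is irreducible.

Let us compute the stalk of $\psi_tF$ at $v=\Phi(y)$. For $\varepsilon>0$, consider these open subsets of $c_kY$:
$$\begin{array}{ll}
U_1=\varphi_k(Y\cap B(y,\varepsilon)), & U_2=c_kY\cap B(v,2L\varepsilon),\\[2pt]
U_3=\varphi_k(Y\cap B(y,3L^2\varepsilon)),\quad & U_4=c_kY\cap B(v,4L^3\varepsilon).
\end{array}$$
We have $U_1\subset U_2\subset U_3\subset U_4$ as soon as $\|\varphi_k(y)-v\|<L\varepsilon$. Put $E_i=H^*(U_i;\IC_{c_kY})$, and take $\varepsilon$ small and then $k$ large.

By the topological invariance and the constructibility of $\IC_Y$, the restriction $E_3\to E_1$ is an isomorphism, and both spaces compute the stalk of $\IC_Y$ at $y$. The restriction of $F[-1]$ to $\{t=c_k\}$ is $\IC_{c_kY}$, and $U_2$, $U_4$ are Milnor fibers of $t|_{\widehat Y}$ at $(v,0)$. So $E_4\to E_2$ is an isomorphism, and both spaces compute the stalk of $\psi_tF$ at $v$ (see \cite{Dimca}, \S 4.2). It follows that $E_3\to E_2$ is injective and surjective. Therefore
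\begin{equation}\label{chi}
\chi(\psi_tF)=\chi(\IC_Y)\circ\Phi^{-1}=\chi(\IC_{Y_\infty}).
\end{equation}

The perverse sheaf $\psi_tF$ is supported on $Y_\infty$ and, by Eq. \ref{chi}, it has generic rank one. Thus $\IC_{Y_\infty}$ occurs exactly once among its composition factors, and the functions $\chi$ of the other factors add up to zero. Suppose that there are other factors, and choose one whose support has maximal dimension $d$. At a general point of this support, all the non-zero terms of the sum have sign $(-1)^d$, which is impossible. Hence
$$\psi_tF\cong\IC_{Y_\infty}.$$
In particular, the monodromy $T$ of $\psi_tF$ is the identity.

Let $i$ be the inclusion of $\{t=0\}$ in $V$. We have distinguished triangles
$$i^*F[-1]\to\psi_tF\xrightarrow{\rm can}\phi_tF\xrightarrow{+1}\qquad\mbox{and}\qquad \phi_tF\xrightarrow{\rm var}\psi_tF\to i^!F[1]\xrightarrow{+1}$$
with ${\rm var}\circ{\rm can}=T-{\rm id}=0$. The cokernel of ${\rm can}$ is the largest quotient of $F$ supported in $\{t=0\}$, and the kernel of ${\rm var}$ is the largest subobject of $F$ supported there. Both vanish, because $F$ is simple. So ${\rm can}$ is surjective and ${\rm var}$ is injective, and this forces $\phi_tF=0$.

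The second triangle now gives $i^!F[1]\cong\IC_{Y_\infty}$. Consequently,
$$H_0^{j+1}(F)\cong H_0^j(\IC_{Y_\infty})\cong H^j_0(\IC_Y),$$
where the last isomorphism is induced by $\Phi$.
\end{proof}

\section{Bi-Lipschitz rigidity of cones}\label{section:main}

Let $Y\subset\C^N$ be an irreducible algebraic set and let $v\in\C^N$. Note that
\begin{equation}\label{vertex}
\widehat Y^\vee\subset (v,1)^\perp\quad\Longrightarrow\quad Y\mbox{ is a complex cone with vertex } v.
\end{equation}
In fact, in this case Remark \ref{cylinder} gives $\lambda(y,1)+(1-\lambda)(v,1)\in\widehat Y$ for all $y\in Y$ and $\lambda\in\C$.

The next result places the only possible obstruction to Question 1 on the singular set.

\begin{theorem}\label{main}
Let $Y\subset\C^N$ be an irreducible closed analytic set which is Lipschitz conical with center $0$. Then $Y$ is algebraic, and at least one of the following holds:
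\begin{enumerate}
\item[(i)] $Y$ is a complex cone with vertex $0$;
\item[(ii)] $\widehat Y^\vee\subset\widehat S^\vee$ for some irreducible algebraic set $S\subset\Sing Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $Y$ is algebraic by Lemma \ref{components}. The perverse sheaf $F=\IC_{\widehat Y}$ is conic and simple, so $\FT F$ is simple as well. Its support is therefore an irreducible cone $Z\subset V^*$. By Theorem \ref{fourier}(a), $Z$ is the second projection of $\MS(F)$, and so $\widehat Y^\vee\subset Z$. Moreover, $T_Z^*$ is an irreducible component of $\MS(\FT F)$. Thus $Z=W^\vee$ for some irreducible component $T^*_W$ of $\MS(F)$.

\bigskip

\noindent{\tt Claim 1.} {\it $W=\widehat S$, where either $S=Y$ or $S$ is an irreducible algebraic subset of $\Sing Y$.}

\bigskip

\noindent{\it Proof of Claim 1.} If $t$ vanished on $W$, we would have $(0,dt)\in T_W^*\subset\MS(F)$. By Theorem \ref{support}, $\phi_tF$ would be non-zero, against Proposition \ref{infinity}. Hence $W=\widehat S$, where $S\times\{1\}=W\cap\{t=1\}$. Either $W=\widehat Y$ or $W\subset\Sing{\widehat Y}$, and the claim follows because $\widehat Y\cap\{t\neq 0\}\cong Y\times\C^*$.

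\hfill{\it Claim 1 is proved.}

\bigskip

If $S\subset\Sing Y$, then (ii) holds. So we assume that $Z=\widehat Y^\vee$, and we put $s=\dim Z$.

\bigskip

\noindent{\tt Claim 2.} {\it $H_0^{N-s}(\IC_Y)\neq 0$.}

\bigskip

\noindent{\it Proof of Claim 2.} As $F$ has generic rank one, the coefficient $m_{\widehat Y}$ in Theorem \ref{fourier}(c) is $1$. Then $(-1)^s\Eu_Z$ has coefficient $1$ in $\chi(\FT F)$. Since $Z$ is the support of $\FT F$, this says that $\FT F$ has generic rank one. Our coefficients are in $\F_2$, so $\FT F\cong\IC_Z$. By Proposition \ref{infinity} and Theorem \ref{fourier}(b), with $M=N+1$,
$$H_0^{N-s}(\IC_Y)\cong H_0^{N+1-s}(F)\cong\mathcal{H}^{-s}(\IC_Z)_0\neq 0.$$

\hfill{\it Claim 2 is proved.}

\bigskip

Let $K=\{\xi;\ (0,\xi)\in\MS(\IC_Y)\}\subset(\C^N)^*$. By Claim 2 and Lemma \ref{costalk}, $\dim K\geq s$. Near the point $e=(0,1)\in V$ we have $F\cong\pi^*\IC_Y[1]$, where $\pi(x,t)=x/t$. The map $\pi$ is a submersion with $d_e\pi=dx$. Hence the fiber of $\MS(F)$ over $e$ is $K\times\{0\}$, and
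$$K\times\{0\}\subset Z\cap e^\perp.$$
Since $Z$ is irreducible of dimension $s$, we get $\widehat Y^\vee=Z\subset e^\perp$. By Eq. \ref{vertex}, (i) holds.
\end{proof}

\subsection{Applications}\label{subsection:appl}

We begin with Question 1.

\begin{theorem}\label{rigidity}
Let $Y\subset\C^N$ be an irreducible closed analytic set with $\dim\Sing Y\le 1$. If there are a real cone $C$ and a bi-Lipschitz homeomorphism $\varphi\colon C\to Y$, then $Y$ is a complex algebraic cone. If the singularities of $Y$ are isolated, then $\varphi(0)$ is a vertex of $Y$.
\end{theorem}

\begin{proof}
We may assume that $\varphi(0)=0$ and that case (ii) of Theorem \ref{main} holds.

Suppose first that the singularities of $Y$ are isolated. By Lemma \ref{components}, $\Sing Y\subset\{0\}$. So $S=\{0\}$ and $\widehat S^\vee=(0,1)^\perp$. By Eq. \ref{vertex}, $Y$ is a complex cone with vertex $0$.

Suppose now that $\dim\Sing Y=1$. If $S$ is a curve, then it is an irreducible component of $\Sing Y$, so it is Lipschitz conical by Lemma \ref{components}. A curve has isolated singularities, and the case already proved shows that $S$ is a line. Thus $S$ is a point or a line. In both cases $\widehat S$ is a linear subspace containing a vector $(v,1)$, and then $\widehat Y^\vee\subset\widehat S^\vee\subset(v,1)^\perp$. We conclude by Eq. \ref{vertex}.
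\end{proof}

\begin{remark}
{\rm For isolated singularities, irreducibility can be dropped: by Lemma \ref{components}, each component is a cone with the same vertex $\varphi(0)$. Together with Theorem \ref{regularity}, this shows that any closed analytic subset of $\C^N$ which is bi-Lipschitz homeomorphic to the cone over a closed smooth submanifold of a sphere is a complex algebraic cone.}
\end{remark}

\begin{remark}
{\rm The outer distance and the global nature of $\varphi$ are both needed. The parabola $\{y=x^2\}$ is bi-Lipschitz homeomorphic to $\C$ for the inner distance. The hyperbola $\{xy=1\}$ and the cone $\{xy=0\}$ are bi-Lipschitz homeomorphic outside compact sets.}
\end{remark}

We turn to Question 2. Let $\mathcal{D}$ be the class of analytic germs $(X,0)$ of pure positive dimension such that each irreducible component $C$ of $C(X)$ is a linear subspace or satisfies the two conditions below:
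\begin{enumerate}
\item[(1)] $\dim\Sing C\le 1$;
\item[(2)] there is no $q\in C\setminus\{0\}$ such that the germs $(C,q)$ and $(C,0)$ are bi-Lipschitz homeomorphic.
\end{enumerate}
By Theorem \ref{regularity}, for a non-linear $C$, condition (2) follows from (1) unless $\Sing C$ is a single line. So $\mathcal{D}$ contains every germ whose tangent cone has components with isolated singularities. The germ itself may have non-isolated singularities, and its tangent cone need not be reduced.

The next result does not require analytic dependence on a parameter, and the constant $L$ is arbitrary.

\begin{theorem}\label{families}
Let $U\subset\C^N$ be open and let $\rho>0$ be such that $B_\rho\subset U$. Let $X$ and $X_k$ be closed analytic subsets of $U$ of pure dimension $n$, with $X_k\to X$ in $U$. Suppose that there are sets
$$X\cap B_\rho\subset A_k\subset X,\qquad X_k\cap B_\rho\subset A_k'\subset X_k$$
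and $L$-bi-Lipschitz homeomorphisms $\varphi_k\colon(A_k,0)\to(A_k',0)$, with $L$ independent of $k$. If $(X,0)\in\mathcal{D}$, then $m(X_k,0)=m(X,0)$ for all large $k$.

In particular, if $(X_t,0)$ is a bi-Lipschitz trivial family of analytic germs and $(X_0,0)\in\mathcal{D}$, then $m(X_t,0)$ is constant near $t=0$.
\end{theorem}

Here bi-Lipschitz triviality means that the germ at the origin of the total space is bi-Lipschitz homeomorphic to that of $X_0\times\C$, by a map preserving $t$ and $\{0\}\times\C$. Such a map provides the hypotheses for $X_k=X_{t_k}$, for every sequence $t_k\to 0$.

\begin{proof}
Put $\rho'=\rho/2L$ and
$$\theta(r)=\frac{\vol(X\cap B_r)}{\omega_nr^{2n}},\qquad\theta_k(r)=\frac{\vol(X_k\cap B_r)}{\omega_nr^{2n}}.$$
For $r\le\rho'$ we have $X_k\cap B_r\subset\varphi_k(X\cap B_{Lr})$, and so
\begin{equation}\label{bound}
\theta_k(r)\le L^{4n}\theta(\rho/2).
\end{equation}

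\bigskip

\noindent{\tt Claim 1.} {\it $\theta_k(r)\to\theta(r)$ for each $0<r<\rho'$.}

\bigskip

\noindent{\it Proof of Claim 1.} By Eq. \ref{bound} and (V3), any subsequence has a further subsequence along which $[X_k]\to\sum\kappa_j[X^j]$ in $B_{\rho'}$, where the $X^j$ are the components of $X\cap B_{\rho'}$. It is enough to show that each $\kappa_j$ is $1$. We may assume that the limits $\Phi$ and $\Psi$ of Lemma \ref{limit} exist. Then $\Psi$ is a bi-Lipschitz homeomorphism from $X\cap B_{\rho'}$ onto the open subset $X\cap B_\rho\cap\Phi^{-1}(B_{\rho'})$ of $X$, with inverse $\Phi$.

Let $x\in X^j$ be a smooth point of $X$. Choose a small holomorphic chart $\Delta\times\Delta'$ centered at $x$, with $\Delta$ and $\Delta'$ polydiscs, in which $X$ is $\Delta\times\{0\}$. Let $\pi$ be the projection onto $\Delta$. For large $k$, the restriction of $\pi$ to $X_k\cap(\Delta\times\Delta')$ is a branched covering with $\kappa_j$ sheets.

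Let $\Delta_0\Subset\Delta$ be a smaller polydisc centered at $x$, regarded as a subset of $X$. The maps $g_k=\pi\circ\varphi_k\circ\Psi$ converge uniformly to the identity on $\overline{\Delta_0}$, so they have degree $1$ over $x$ for large $k$. On the other hand, $\varphi_k\circ\Psi$ is a bi-Lipschitz homeomorphism from $\Delta_0$ onto an open subset $\Omega_k$ of $X_k$. By Theorem \ref{regularity}, $\Omega_k$ is a connected complex manifold. The points of $X_k\cap\pi^{-1}(x)$ tend to $x$, so their images under $\varphi_k^{-1}$ tend to $\Psi(x)$. Hence they all lie in $\Omega_k$ for large $k$. The degree of $g_k$ over $x$ is then $\pm\kappa_j$, and $\kappa_j=1$.

\hfill{\it Claim 1 is proved.}

\bigskip

\noindent{\tt Claim 2.} {\it Every accumulation value of $\theta_k(r)$, as $k\to\infty$ and $r\to 0$, is an integer.}

\bigskip

\noindent{\it Proof of Claim 2.} Let $k_i\to\infty$ and $r_i\to 0$. By Eq. \ref{bound} and (V3), we may assume that the sets $X_{k_i}/r_i$ converge to an analytic set $Y\subset\C^N$, and their currents to $\sum\kappa_j[Y_j]$. The sets $A'_{k_i}/r_i$ also converge to $Y$, and $A_{k_i}/r_i\to C(X)$. Applying Lemma \ref{limit} to the maps $x\mapsto\varphi_{k_i}(r_ix)/r_i$, we obtain a bi-Lipschitz homeomorphism $\Phi\colon(C(X),0)\to(Y,0)$.

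As in \cite{FS16}, we argue one component at a time. Each $Y_j$ is the image of a component $C_j$ of $C(X)$, and $\Sing{Y_j}=\Phi(\Sing{C_j})$. By Theorem \ref{rigidity}, $Y_j$ is a complex cone with some vertex $v$. If $C_j$ is linear, then $Y_j$ is smooth and we can take $v=0$. Otherwise, the dilation of ratio $2$ centered at $v$ sends $(Y_j,0)$ onto $(Y_j,-v)$, and condition (2) forces $v=0$. By (V1) and (V3),
$$\theta_{k_i}(r_i)\to\sum_j\kappa_j\,m(Y_j,0),$$
which is an integer.

\hfill{\it Claim 2 is proved.}

\bigskip

By Claim 2 and Eq. \ref{bound}, there are $k_0$ and $r_0<\rho'$ such that $\theta_k(r)$ is at distance less than $1/4$ from an integer whenever $k\geq k_0$ and $r\le r_0$. We can also ask that $|\theta(r_0)-m(X,0)|<1/4$. For $k\geq k_0$, the function $\theta_k$ is continuous on $(0,r_0]$ and tends to $m(X_k,0)$ at $0$. Therefore $|\theta_k(r_0)-m(X_k,0)|<1/4$. By Claim 1, $|m(X_k,0)-m(X,0)|<1$ for large $k$, and the two integers are equal.
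\end{proof}

\end{document}
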